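\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cB}{{\cal B}}
\renewcommand{\arraystretch}{1.25}

\title{\bf A Renormalizable Seiberg Dual for the MSSM:\\ Fully Composite $W$ and $Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a renormalizable supersymmetric gauge theory that flows to the MSSM with fully composite, weakly coupled $W$ and $Z$ bosons. The group $SU(2)_L$ is the diagonal subgroup of $n$ magnetic groups, each dual to $SU(4)$ with six flavors. At fixed compositeness scale $1/g^2$ grows linearly with $n$, so no elementary $SU(2)_L$, large gauge factor or long period of running is needed. All quark, lepton and Higgs doublets are composite. Baryon number is conserved modulo three, so the proton is stable. Every non-abelian gauge coupling, including that of QCD, is asymptotically free, and the Yukawa couplings can be asymptotically free as well. The only Landau pole is then that of hypercharge. At one loop it lies near $2\times10^{17}$ GeV if the new states are at $10^3$ TeV.
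\end{abstract}

\section{Introduction}

The idea that the weak gauge bosons are bound states goes back at least to Abbott and Farhi \cite{AF}. Seiberg duality \cite{Seiberg} gave it a calculable setting, since it produces composite vector bosons with an exact gauge invariance of their own.

Cs\'aki, Shirman and Terning (CST) \cite{CST} studied the identification of $SU(2)_L$ with such a magnetic group. They found two obstacles to a fully composite $W$. First, the magnetic coupling is too large unless the compositeness scale is very high or there are about 29 flavors, with many extra doublets near the weak scale. Second, even their smallest fully composite model drives QCD to a Landau pole within about two decades of the duality scale. They therefore mixed the magnetic group with an elementary one, and in their minimal model the $W$ is about 8\% composite. Partial compositeness was also adopted in \cite{CraigST,CRT}, and the review \cite{CT} prefers it because of the first obstacle.

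Other constructions keep the gauge bosons purely magnetic at a different cost. Abel and Gherghetta \cite{AG} dualize $SU(2)_L$ to a large $Sp(N)$ theory whose quarks carry color and hypercharge. Abel and Khoze \cite{AK} obtain the whole $SU(5)$ model from an $SU(11)\times SU(2)^3$ theory, which is aimed at unification and has a non-renormalizable superpotential. Magnetic descriptions of color are considered in \cite{MS,CS}. We know of no renormalizable model with a fully composite $W$ at a low scale that avoids a nearby Landau pole.

Here we build such a model. Its gauge group is
\begin{equation}
SU(3)_c\times U(1)_Y\times SU(4)^n\times SU(2)^{n+6},\qquad n\geq2 ,
\label{group}
\end{equation}
and it has the following properties.
\begin{enumerate}
\item There is a supersymmetric vacuum whose light fields are exactly those of the MSSM. The $\mu$ term, the charged fermion masses and the CKM parameters can be varied independently.
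\item $SU(2)_L$ is purely magnetic. Each $SU(4)$ in (\ref{group}) is dualized and each $SU(2)$ confines. As in the fully composite model of CST, the $Z$ still contains its usual share of the elementary hypercharge boson.
\item With all mass scales held fixed, $g^2\propto 1/n$ at large $n$.
\item All non-abelian factors are asymptotically free. With hypercharge switched off, so are all Yukawa couplings in an open region of parameters. The one-loop $\beta$ functions of color and hypercharge do not depend on $n$.
\item Baryon number changes only in multiples of three.
\end{enumerate}

Several ingredients are borrowed. Locking gauge groups together with confining links is deconstruction \cite{ACG,HPW}, with supersymmetric versions in \cite{CEGK,CG}. Quartic couplings were used to lift magnetic mesons in \cite{AK}. Composite generations from s-confinement appear in \cite{Strassler,NS,LM,KLS}. In particular, our top sector, its baryon number assignment and the use of heavy doublets to generate Yukawa couplings follow Nelson and Strassler \cite{NS}. What is new is a chain of magnetic groups that carries no color or hypercharge, together with a tree of confining groups that builds every MSSM doublet from a single pair of magnetic quarks.

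Our derivations rely on the standard results of \cite{Seiberg,SeibergExact}, applied to one gauge group at a time with well separated scales. As usual, the K\"ahler potential of the composites is not calculable. Numerical comparisons with measured couplings are therefore estimates, and we mark them as such.

Section \ref{sec:single} explains why one duality is not enough. Section \ref{sec:module} introduces the building block, and section \ref{sec:chain} uses it to obtain a weak coupling. The full model and its low-energy limit are given in section \ref{sec:model}. Section \ref{sec:UV} treats high energies and baryon number, and section \ref{sec:conclusions} concludes.

\section{Composite $W$ and $Z$ from a single duality?}
\label{sec:single}

We write $x=8\pi^2/g^2$ and $b=3T(\mathrm{adj})-\sum_iT_i$, so that $b>0$ means asymptotic freedom. The measured weak coupling corresponds to $x\approx190$ at the scales of interest. For the $SU(2)$ dual of $SU(N)$ with $F=N+2$ flavors, CST estimate that the magnetic coupling at the matching scale obeys
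\begin{equation}
x_{\rm mag}\lesssim F\log4\pi .
\label{CSTbound}
\end{equation}
A low compositeness scale thus calls for large $F$.

Suppose that the three quark doublets are magnetic quarks. Color then acts on the electric quarks, which contain $3N$ triplets or antitriplets. Before any spectators are counted,
\begin{equation}
b_{\rm QCD}\leq 9-\tfrac32N .
\end{equation}
For $F=29$ this gives $b_{\rm QCD}\leq-31.5$. Since $x_{\rm QCD}\approx85$ at 10 TeV, the one-loop pole is at most a factor of about 15 away.

One can instead take the magnetic quarks to be colorless and bind them to colored preons with a new force. The new gauge group then sees $N$ fundamentals, so at large $N$ a small binding group inherits the Landau pole. One can also distribute the generations among several small $SU(2)$ groups. The danger is then proton decay, since the instantons of a strong group containing one generation change baryon number by one unit.

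We therefore want many small magnetic groups, none of which acts on a colored preon, and a baryon number anomaly that is never split among the generations.

\section{The basic module: a magnetic $SU(2)$ without light mesons}
\label{sec:module}

The electric module is an $SU(4)$ theory with six flavors and two antisymmetric tensors:
\begin{equation}
\begin{array}{c|c|cc}
 & SU(4) & SU(2)_{\rm in} & SU(2)_{\rm out}\\ \hline
\cQ^{1,2} & \mathbf 4 & \mathbf 2 & \mathbf 1\\
\bar\cQ^{1,2} & \bar{\mathbf 4} & \mathbf 1 & \mathbf 2\\
\cQ^{3,\dots,6},\ \bar\cQ^{3,\dots,6} & \mathbf 4,\ \bar{\mathbf 4} & \mathbf 1 & \mathbf 1\\
A,\ \bar A & \mathbf 6 & \mathbf 1 & \mathbf 1
\end{array}
\end{equation}
It has $b=12-6-2=4$. The two $SU(2)$ flavor groups will be weakly gauged, and the module contributes only four doublets to each. Let $\Omega=\mathrm{diag}(\epsilon,\epsilon,\epsilon)$, with $\epsilon$ the antisymmetric $2\times2$ matrix, and define the sextets $P=\frac12\Omega_{IJ}\cQ^I\wedge\cQ^J$ and $\bar P=\frac12\Omega_{IJ}\bar\cQ^I\wedge\bar\cQ^J$. The superpotential is
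\begin{equation}
W_{\rm el}=\lambda\,\bar A\cdot P+\lambda\,A\cdot\bar P+M_A\,A\cdot\bar A+m\sum_{I=3}^6\cQ^I\bar\cQ^I .
\end{equation}
We take $M_A\gg\Lambda\gg m$, where $\Lambda$ is the strong scale. Eliminating the tensors gives $-\lambda^2P\cdot\bar P/M_A$, and
\begin{equation}
P\cdot\bar P\propto\Omega_{IJ}\Omega_{KL}(\cQ^I\bar\cQ^K)(\cQ^J\bar\cQ^L).
\end{equation}

Below $\Lambda$, Seiberg duality \cite{Seiberg} replaces this theory by an $SU(2)$ theory with six flavors $q,\bar q$, mesons $M\sim\cQ\bar\cQ$ and a coupling $yMq\bar q$. The baryons $\cQ^4$ and $\bar\cQ^4$ map to $q^2$ and $\bar q^2$ with the complementary flavor indices. Hence
\begin{equation}
W_{\rm mag}=y\,M^{IK}q_I\bar q_K+\frac{m_M}{2}\,\Omega_{IJ}\Omega_{KL}M^{IK}M^{JL}-f_M^2\sum_{I=3}^6M^{II},
\end{equation}
with $m_M\sim\lambda^2\Lambda^2/M_A$ and $f_M^2\sim m\Lambda$. The form $\Omega\otimes\Omega$ is nondegenerate, so all 36 mesons are massive. The $F$-terms vanish at
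\begin{equation}
q=\bar q=0,\qquad M=\frac{f_M^2}{m_M}\,\mathrm{diag}(0,0,1,1,1,1),
\end{equation}
where the magnetic group is unbroken. Eliminating $M$ gives, up to a constant,
\begin{equation}
W=m_q\sum_{I=3}^6q_I\bar q_I-\kappa\,(q_1q_2+q_3q_4+q_5q_6)(\bar q_1\bar q_2+\bar q_3\bar q_4+\bar q_5\bar q_6),
\end{equation}
with $m_q=yf_M^2/m_M$ and $\kappa=y^2/m_M$. Here and below we absorb signs into the couplings.

The four massive flavors appear at least quadratically and are set to zero by their equations of motion. Two bifundamentals remain:
\begin{equation}
\begin{array}{c|c|cc}
 & SU(2)_{\rm mag} & SU(2)_{\rm in} & SU(2)_{\rm out}\\ \hline
a=q_{1,2} & \mathbf 2&\mathbf 2&\mathbf 1\\
\bar a=\bar q_{1,2} & \mathbf 2&\mathbf 1&\mathbf 2
\end{array}
\qquad W=-\kappa\,(aa)(\bar a\bar a).
\label{module}
\end{equation}
For any $2\times2$ field we write $(aa)=\det a$.

Although its one-loop coefficient vanishes, the six-flavor magnetic theory is infrared free. With $\hat g=g_{\rm mag}^2/8\pi^2$, $\hat y=|y|^2/8\pi^2$ and $t=\log E$, the leading equations are
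\begin{equation}
\frac{d\hat g}{dt}=9\hat g^2(\hat g-4\hat y),\qquad \frac{d\hat y}{dt}=\hat y\,(14\hat y-3\hat g).
\end{equation}
In the infrared $\hat y/\hat g\to3/14$, and then $d\hat g/dt=\frac97\hat g^3$. Between $m_M$ and $m_q$ the mesons are absent and $d\hat g/dt=9\hat g^3$. The magnetic coupling is therefore weak for $m_q\lesssim E\ll\Lambda$.

\section{Weak coupling at a low scale: a chain of magnetic groups}
\label{sec:chain}

Take $n$ copies of the module. For $j=1,\dots,n-1$ we gauge a link group $K_j=SU(2)$, which acts as $SU(2)_{\rm out}$ on module $j$ and as $SU(2)_{\rm in}$ on module $j+1$:
\begin{equation}
G_0\;-\;SU(4)_1\;-\;K_1\;-\;SU(4)_2\;-\;\cdots\;-\;K_{n-1}\;-\;SU(4)_n .
\end{equation}
In the electric theory each $K_j$ has eight doublets, so $b=2$. The group $G_0$ is the $SU(2)_{\rm in}$ of the first module, and will connect the chain to the matter sector. No field in the chain carries color or hypercharge.

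To terminate the chain we add a sextet $C$ and a singlet $X$ to the last module, with
\begin{equation}
\Delta W=\lambda\,C\cdot\bar P+\tfrac12M_C\,C\cdot C+\tfrac12\lambda\,X\,A\cdot A ,\qquad M_C\gg\Lambda .
\label{end}
\end{equation}
This $SU(4)$ has $b=3$. Eliminating the sextets now also gives $-\lambda^2\bar P\cdot\bar P/2M_C+\lambda^3XP\cdot P/2M_A^2$. Both operators are baryons. For example, $P\cdot P$ maps to $q_1q_2+q_3q_4+q_5q_6$. The four heavy flavors stay massive, and the superpotential of the remaining magnetic quarks is
\begin{equation}
W=-\kappa\sum_{j=1}^n\cB_j\bar\cB_j+m_b\,\bar\cB_n+\xi\,X\cB_n,\qquad \cB_j=(a_ja_j),\quad\bar\cB_j=(\bar a_j\bar a_j).
\label{Wchain}
\end{equation}
The term $m_b\bar\cB_n$ is a mass for the two doublets in $\bar a_n$, which drop out.

Below $m_M$ each $K_j$ has just four doublets, $\bar a_j$ and $a_{j+1}$. We let it become strong at a scale $\Lambda_K$ with $m_q\lesssim\Lambda_K\ll m_M$, where the magnetic groups are weakly coupled. An $SU(2)$ theory with four doublets confines, and its six mesons obey a quantum modified constraint \cite{SeibergExact}. With $U_j=\bar a_ja_{j+1}$ the constraint is
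\begin{equation}
\bar\cB_j\cB_{j+1}-\det U_j=\Lambda_K^4 .
\end{equation}
All $F$- and $D$-terms vanish at
\begin{equation}
\cB_j=\bar\cB_j=X=0,\qquad a_1=0,\qquad U_j=i\Lambda_K^2\,\mathbf 1 .
\end{equation}

Near this point the constraint fixes $\det U_j$. The other three components of each $U_j$ are eaten in the breaking
\begin{equation}
SU(2)_{\rm mag}^n\to SU(2)_L .
\end{equation}
By (\ref{Wchain}), $\cB_j$ gets a mass with $\bar\cB_j$ for $2\leq j\leq n-1$, and $\cB_n$ gets a mass with $X$. The whole chain has thus reduced to the $SU(2)_L$ vector multiplet, one bifundamental $p_0\equiv a_1$ of $SU(2)_L\times G_0$, and one singlet $\bar\cB_1$, with
\begin{equation}
W=-\kappa\,\bar\cB_1\,(p_0p_0).
\label{port}
\end{equation}
Once the heavy flavors are removed, instantons of the broken magnetic groups enter only through the factor $e^{-x_{\rm mag}}m_q^4$. When this is small it can shift the massive singlets slightly, but it cannot remove a nondegenerate solution.

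The inverse couplings of the magnetic groups add. At one loop there are also thresholds from the $4n$ massive flavors, each with $b=-1$, and the $n-1$ massive vector multiplets, each with $b=4$. If $m_V$ is the geometric mean of the vector masses, we find
\begin{equation}
\frac{8\pi^2}{g^2}=n\left[x_{\rm mag}(\Lambda_K)+4\log\frac{m_V}{m_q}+\delta\right]+\dots
\label{coupling}
\end{equation}
Here $\delta$ is an order one threshold from the resonances of a link group, and the omitted terms do not grow with $n$. The bracket is positive when the magnetic groups are weakly coupled at $\Lambda_K$. So $g$ can be made as small as we like by lengthening the chain, without changing any scale. The parameter $m_q$ interpolates between integer values of $n$.

The value of $n$ that nature would require can only be estimated. Saturating (\ref{CSTbound}) at $F=6$ gives $x_{\rm mag}\approx15$. With $m_q\approx m_V$ and $\delta$ neglected, this gives $n\approx13$. If $x_{\rm mag}$ is half as large, then $n\approx25$. The total number of flavors is still large, but no magnetic group has more than six, and the matter sector sees only the four doublets of $G_0$.

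\section{The complete model: composite $W$, $Z$, Higgs and left-handed fermions}
\label{sec:model}

We must now obtain the fourteen MSSM doublets from the two in $p_0$. We use seven confining $SU(2)$ groups. Each of $G_0,\dots,G_3$ turns one pair of weak doublets into two pairs, and each of $F_1,F_2,F_3$ turns a pair into a quark doublet and one colorless doublet:
\begin{equation}
\begin{array}{lll}
p_0\xrightarrow{G_0}p_3,\ p_1\,,\qquad & p_1\xrightarrow{G_1}w_1,\ (H_d^1,L_3)\,,\qquad & w_{1,2}\xrightarrow{F_{1,2}}Q_{1,2},\ L_{1,2}\,,\\
p_3\xrightarrow{G_3}w_3,\ p_2\,, & p_2\xrightarrow{G_2}w_2,\ (H_u^2,H_d^2)\,, & w_3\xrightarrow{F_3}Q_3,\ H_u^1\,.
\end{array}
\label{tree}
\end{equation}
One of the two Higgs pairs will be heavy.

The elementary fields outside the chain are listed below. The second column names the $SU(2)$ groups under which a field is a doublet, and gives its color representation. None of these fields carries $SU(2)_L$.
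\begin{equation}
\begin{array}{c|c|rrr}
 & & Y & B & L\\ \hline
v_0 & G_0,G_3 & \frac12&-\frac12&-1\\
s_0 & G_0,G_1 & -\frac12&-1&-\frac12\\
S_0 & G_3,G_1 & 0&\frac32&\frac32\\ \hline
v_3 & G_3,F_3 & 0&-\frac12&-\frac12\\
s_3 & G_3,G_2 & -\frac12&-\frac12&0\\
S_3 & F_3,G_2 & \frac12&1&\frac12\\ \hline
v_2 & G_2,F_2 & 0&0&0\\
r_{u},r_{d} & G_2 & \pm\frac12&-\frac12&-\frac12\\
S_{u},S_{d} & F_2 & \pm\frac12&\frac12&\frac12\\ \hline
v_1 & G_1,F_1 & \frac12&0&-\frac12\\
r_H & G_1 & 0&-\frac12&-1\\
r_L & G_1 & 0&-\frac12&0\\
S_H & F_1 & -\frac12&\frac12&\frac12\\
S_L & F_1 & -\frac12&\frac12&\frac32\\ \hline
X' & & 0&0&0
\end{array}
\qquad
\begin{array}{c|c|rrr}
 & & Y & B & L\\ \hline
c_{1,2} & F_{1,2},\mathbf3 & \frac16&-\frac16&-\frac12\\
\ell_{1,2} & F_{1,2} & -\frac12&-\frac12&\frac12\\
c_3 & F_3,\mathbf3 & -\frac13&-\frac16&0\\
\ell_3 & F_3 & 0&-\frac12&0\\ \hline
\bar u_{1,2} & \bar{\mathbf3} & -\frac23&-\frac13&0\\
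\bar d_{1,2,3} & \bar{\mathbf3} & \frac13&-\frac13&0\\
\bar e_{1,2,3} & & 1&0&-1\\
D_{1,2} & \mathbf3 & -\frac13&\frac13&1\\
\bar D_{1,2,3} & \bar{\mathbf3} & \frac13&\frac23&0\\
E & & -1&0&1\\ \hline
\phi_1 & F_3 & 0&\frac12&0\\
\phi_2 & G_3 & 0&-1&-\frac12\\
\phi_3 & G_1 & 0&\frac12&1\\
\phi_4 & F_1 & \frac12&\frac12&\frac12
\end{array}
\label{fields}
\end{equation}
Each $\phi_a$ has a partner $\bar\phi_a$ with opposite charges. It is convenient to write $s_1=(r_H,r_L)$ and $s_2=(r_u,r_d)$, and to set
\begin{equation}
S_1v_1s_1\equiv S_Hv_1r_L+S_Lv_1r_H,\qquad S_2v_2s_2\equiv S_uv_2r_d+S_dv_2r_u .
\end{equation}
The superpotential is $W_1+W_2+W_3$, where
\begin{align}
W_1={}&\sum_{a=0}^3S_av_as_a+\sum_{i=1}^2D_ic_ic_i+\sum_{i=1}^3\bar D_ic_i\ell_i+X'(v_2v_2-u^2)+E(v_1v_1+m^E_k\bar e_k),\\
W_2={}&\sum_{a=1}^4m_a\phi_a\bar\phi_a+\bar\phi_2(\alpha\,v_3\ell_3+\beta\,s_3r_u)+\phi_2S_0(r_H+\bar\phi_3)\nonumber\\
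&+\phi_3v_1\bar\phi_4+(\gamma\,\ell_3+\bar\phi_1)S_3r_d ,\\
W_3={}&\lambda^u_{1k}\phi_4c_1\bar u_k+\lambda^u_{2k}S_uc_2\bar u_k+\lambda^d_{3k}\phi_1c_3\bar d_k\nonumber\\
&+S_H(\lambda^d_{1k}c_1\bar d_k+\lambda^e_{1k}\ell_1\bar e_k)+S_d(\lambda^d_{2k}c_2\bar d_k+\lambda^e_{2k}\ell_2\bar e_k).
\end{align}
Cubic couplings that are not displayed are nonzero but otherwise arbitrary. Every term is renormalizable. This is not the most general superpotential, but its form is protected by the non-renormalization theorem.

We order the scales along the arrows of (\ref{tree}), starting below $\Lambda_K$. Each $\phi_a$ is heavier than the confinement scale of its own group. So is each $S_a$, whose mass $m_{S_a}$ is generated when $G_a$ confines. After the $\phi$'s are eliminated, $W_2+W_3$ takes the form $\sum_aS_a\cdot J_a$, with $2\times2$ sources
\begin{align}
J_0&=\frac{\alpha\,v_3\ell_3+\beta\,s_3r_u}{m_2}\otimes\Big(r_H+\frac{\lambda^u_{1k}\,v_1c_1\bar u_k}{m_3m_4}\Big), &
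J_3&=\Big(\gamma\,\ell_3+\frac{\lambda^d_{3k}c_3\bar d_k}{m_1}\Big)\otimes r_d ,\nonumber\\
J_2&=\big(\lambda^u_{2k}c_2\bar u_k,\ \lambda^d_{2k}c_2\bar d_k+\lambda^e_{2k}\ell_2\bar e_k\big), &
J_1&=\big(\lambda^d_{1k}c_1\bar d_k+\lambda^e_{1k}\ell_1\bar e_k,\ 0\big).
\label{sources}
\end{align}

An $SU(2)$ theory with six doublets s-confines \cite{SeibergExact}. It is described by fifteen unconstrained mesons with a superpotential proportional to their Pfaffian. We write a gauge invariant bilinear as $(dd')=f\,[dd']$, where $[dd']$ is the canonically normalized meson.

Consider $G_a$, with the six doublets $p_a,v_a,s_a$. Its mesons include two new pairs of weak doublets, $p'=[p_av_a]$ and $p''=[p_as_a]$, which are the two outputs in (\ref{tree}). Dropping the label $a$ on the fields, the Pfaffian is
\begin{equation}
W_{\rm dyn}=y_a\Big\{(p'p'')\cdot[vs]-[ss](p'p')-[vv](p''p'')+[pp]\big([vv][ss]-\det[vs]\big)\Big\},
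\end{equation}
where the weak indices are contracted in $(p'p'')$. The tree-level terms containing $S_a$ become $S_a\cdot(m_{S_a}[vs]+J_a)$. Thus $S_a$ and $[vs]$ are massive, and eliminating them leaves
\begin{equation}
W=y_a\Big\{-\frac{(p'p'')\cdot J_a}{m_{S_a}}-[ss](p'p')-[vv](p''p'')+[pp]\Big([vv][ss]-\frac{\det J_a}{m_{S_a}^2}\Big)\Big\}.
\label{split}
\end{equation}
The next groups down the tree now have exactly six light doublets each: $p_b,v_b,s_b$ for a group $G_b$, or $w_i,c_i,\ell_i$ for a group $F_i$. By section \ref{sec:chain}, $G_0$ has six light doublets, so (\ref{split}) applies to all four $G_a$ in turn.

The group $F_i$ produces $Q_i=[w_ic_i]$ and the doublet $[w_i\ell_i]$, with
\begin{equation}
W_{\rm dyn}=y_{F_i}\Big\{Q_i[w_i\ell_i][c_ic_i]+Q_iQ_i[c_i\ell_i]+[w_iw_i][c_ic_i][c_i\ell_i]\Big\}.
\label{family}
\end{equation}
The fields $D_{1,2}$ and $\bar D_{1,2,3}$ pair up with $[c_1c_1]$, $[c_2c_2]$ and the three $[c_i\ell_i]$, and set them to zero. The only term of (\ref{family}) that survives is a top Yukawa coupling, with $\bar t=[c_3c_3]$.

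It remains to remove the fifteen composites that carry neither color nor $SU(2)_L$. The determinants in (\ref{split}) play no role. The sources $J_0$, $J_1$ and $J_3$ have rank one, and $\det J_2$ is linear in $[c_2c_2]$ and $[c_2\ell_2]$, which vanish. The rest can be eliminated in sequence:
\begin{enumerate}
\item Each $[w_iw_i]$ now appears only in a mass term with $[s_is_i]$, and sets it to zero.
\item Then $[p_1p_1]$, $[p_2p_2]$ and $[p_3p_3]$ appear only in mass terms with $[v_0v_0]$, $[v_3v_3]$ and $[s_0s_0]$, respectively.
\item Then $[p_0p_0]$ appears only in the mass term (\ref{port}) with $\bar\cB_1$.
\item Finally, $X'$ pairs with $[v_2v_2]$ and fixes it to $u^2/f_{G_2}$, which we take to be small compared with $f_{G_2}$. The field $E$ pairs with one combination of $[v_1v_1]$ and the $\bar e_k$, with a mass $M_E$.
\end{enumerate}
These nine pairs exhaust the fifteen composites together with $\bar\cB_1$, $X'$ and $E$.

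We are left with three generations and two Higgs pairs. Inserting (\ref{sources}) into (\ref{split}) and replacing bilinears by mesons gives
\begin{align}
W={}&(\mu_1H_u^1+\mu_2H_u^2)(H_d^1+\rho_kQ_1\bar u_k)+(\mu_3H_u^1+\mu_4H_u^2)H_d^2\nonumber\\
&+y_{F_3}Q_3H_u^1\bar t+h^u_{2k}Q_2H_u^2\bar u_k+H_d^1\big(h^d_{1k}Q_1\bar d_k+h^e_{1k}L_1\bar e_k+h^e_{3k}L_3\bar e_k\big)\nonumber\\
&+H_d^2\big(h^d_{2k}Q_2\bar d_k+h^d_{3k}Q_3\bar d_k+h^e_{2k}L_2\bar e_k\big).
\label{Wlow}
\end{align}
Up to the suppressed couplings and wave function renormalization, the coefficients are
\begin{align}
\mu_1&=\alpha\,\frac{y_0f_{G_1}f_{G_3}f_{F_3}}{m_{S_0}m_2}, &
\mu_2&=\beta\,\frac{y_0f_{G_1}f_{G_3}f_{G_2}}{m_{S_0}m_2}, &
\mu_3&=\gamma\,\frac{y_3f_{G_2}f_{F_3}}{m_{S_3}},\nonumber\\
\mu_4&=\frac{y_2u^2}{f_{G_2}}, &
\rho_k&=\lambda^u_{1k}\frac{f_{F_1}}{m_3m_4}, &
h^d_{3k}&=\lambda^d_{3k}\frac{y_3f_{G_2}f_{F_3}}{m_{S_3}m_1},\nonumber\\
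h^e_{3k}&=\frac{y_1m^E_k}{M_E}, &
h_{ik}&=\lambda_{ik}\frac{y_if_{F_i}}{m_{S_i}}\quad(i=1,2).
\label{coeffs}
\end{align}
Each coefficient is proportional to its own free parameter.

In particular the Higgs mass matrix is arbitrary. We choose it to be real, with singular values $\mu\ll M_H$. Let the light states lie along $(\cos\theta_u,\sin\theta_u)$ and $(\cos\theta_d,\sin\theta_d)$ in the spaces $(H_u^1,H_u^2)$ and $(H_d^1,H_d^2)$. The first row of the matrix then obeys
\begin{equation}
\mu_1\cos\theta_u+\mu_2\sin\theta_u=\mu\cos\theta_d .
\end{equation}
Below $M_H$ the theory is the MSSM, with Higgsino mass $\mu$ and Yukawa matrices
\begin{equation}
Y^u=\begin{pmatrix}\mu\rho_k\cos\theta_d&0\\ h^u_{2k}\sin\theta_u&0\\ 0&y_{F_3}\cos\theta_u\end{pmatrix},\quad
Y^d=\begin{pmatrix}h^d_{1k}\cos\theta_d\\ h^d_{2k}\sin\theta_d\\ h^d_{3k}\sin\theta_d\end{pmatrix},\quad
Y^e=\begin{pmatrix}h^e_{1k}\cos\theta_d\\ h^e_{2k}\sin\theta_d\\ h^e_{3k}\cos\theta_d\end{pmatrix}.
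\end{equation}
Here $k$ labels the columns, with $k=1,2$ in $Y^u$ and $k=1,2,3$ in the others. For $\mu\neq0$ and generic angles, all displayed nonzero entries are independent. Taking $Y^u$ diagonal and $Y^d$ general lets us vary all quark masses and CKM parameters. The angle $\theta_u$ reduces the strong coupling $y_{F_3}$ to the top Yukawa coupling.

We can also estimate what the measured values require. Suppose that the ratios $yf/m_S$ and $f/m_a$ of neighboring scales are of order $\varepsilon$. Then (\ref{coeffs}) gives $h_{1k},h_{2k}\lesssim\varepsilon$ and $h^d_{3k}\lesssim\varepsilon^2$. It also gives $\rho_kM_H\lesssim\varepsilon^5$, where the ratio $f_{F_3}/m_2$ counts as two steps. The tightest constraint comes from the bottom quark, which needs $\varepsilon\sim1/4$ for $\tan\beta\sim3$. The up quark then needs $\mu/M_H\gtrsim10^{-2}$. At such values neighboring scales are no longer well separated. Holomorphy still fixes the form of (\ref{Wlow}), but the normalizations have order one uncertainties.

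Equation (\ref{coupling}) places no condition on the overall scale. We expect the lower limit to come from flavor physics. The light quark doublets are bound by different groups and have non-universal contact interactions, so $F_1$ and $F_2$ should confine at a few hundred TeV or above, as in \cite{NS}.

\section{High energies: asymptotic freedom and a stable proton}
\label{sec:UV}

We first check that the electric theory is consistent. Counting fields in sections \ref{sec:module}--\ref{sec:model} gives
\begin{equation}
\begin{array}{c|c|c}
\text{group}&\text{matter}&b\\ \hline
SU(4)_{1},\dots,SU(4)_{n-1}&6\times(\mathbf4+\bar{\mathbf4})+2\times\mathbf6&4\\
SU(4)_n&6\times(\mathbf4+\bar{\mathbf4})+3\times\mathbf6&3\\
K_j,\ G_0,\ G_2,\ F_2&8\times\mathbf2&2\\
G_1,\ G_3,\ F_1,\ F_3&10\times\mathbf2&1\\
SU(3)_c&8\times(\mathbf3+\bar{\mathbf3})&1
\end{array}
\label{betas}
\end{equation}
There are no cubic non-abelian anomalies, and each $SU(2)$ has an even number of doublets. From (\ref{fields}), hypercharge sums to zero over the doublets of each $SU(2)$ and over the triplets and antitriplets of color. The left half of (\ref{fields}) and the $\phi$ pairs do not contribute to $\sum Y$ or $\sum Y^3$. The other fields give, in the order listed,
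\begin{align}
\textstyle\sum Y&=2-2-2+0-4+3+3-2+3-1=0,\nonumber\\
18\textstyle\sum Y^3&=1-9-4+0-32+6+54-4+6-18=0 .
\end{align}

Every $b$ in (\ref{betas}) is positive, for any $n$. For the Yukawa couplings we use the usual criterion for total asymptotic freedom \cite{GISS}, with hypercharge switched off. At large $t=\log E$ the gauge couplings behave as $g_a^2\simeq8\pi^2/(b_at)$. A coupling $\lambda$ among fields with Casimirs $C_1,C_2,C_3$ then runs as
\begin{equation}
\frac{d\lambda}{dt}=-\frac{\nu}{2t}\,\lambda+O(\lambda^3),\qquad \nu=\sum_a\frac{2(C_1+C_2+C_3)_a}{b_a}.
\end{equation}
Each cubic term in $W_{1,2,3}$ contains two doublets of a group with $b\leq2$, so $\nu\geq3/2$. Each cubic term in the chain has $SU(4)$ Casimirs that sum to at least 5, so $\nu\geq5/2$. The quantity $r=t\sum|\lambda|^2$ therefore obeys
\begin{equation}
t\,\frac{dr}{dt}\leq-\big(\tfrac12-o(1)\big)\,r+c\,r^2
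\end{equation}
for some constant $c$. Any sufficiently small $r$ flows to zero, and higher loops are suppressed by powers of $1/t$. Small couplings are compatible with the derivation in section \ref{sec:model}, since each confinement scale can be placed below the masses generated at the preceding step. We have not determined whether the order one couplings used in our fermion mass estimate lie in this basin of attraction.

Hypercharge is not asymptotically free. The colored fields contribute $19/3$ to $\sum Y^2$, the fields $\bar e_k$ and $E$ contribute 4, and the forty components with $Y=\pm\frac12$ contribute 10. Hence
\begin{equation}
\sum Y^2=\frac{61}{3},
\end{equation}
again independently of $n$. With superpartners at a few TeV, $8\pi^2/g'^2\approx530$ at $10^6$ GeV. If the new states enter there, the one-loop pole is at
\begin{equation}
10^6\ {\rm GeV}\times e^{530\cdot3/61}\approx2\times10^{17}\ {\rm GeV}.
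\end{equation}
Thresholds and higher loops will shift this number. It is about eleven decades above the new states, compared with about two for the QCD pole in the fully composite model of CST.

We turn to baryon number. We extend the charges in (\ref{fields}) to every module of the chain by
\begin{equation}
\begin{array}{c|ccccc}
 &\cQ&\bar\cQ&A,\ C&\bar A&X\\ \hline
B=L&\frac34&-\frac34&\frac32&-\frac32&-3
\end{array}
\end{equation}
The baryon map gives $p_0$ the charges $B=L=\frac32$, and the light composites then have their usual charges. For example, $Q_1\sim c_1v_1s_0p_0$ has $B=-\frac16+0-1+\frac32=\frac13$.

Both $B$ and $L$ are free of anomalies under every non-abelian factor of (\ref{group}). For the $SU(4)$ groups with $j<n$ and for the links, the charges cancel in pairs. For $G_0$ the baryon number anomaly is $4\cdot\frac34-2\cdot\frac12-2\cdot1=0$, and the remaining sums follow in the same way from (\ref{fields}). There is just one exception. The unpaired sextet $C$ gives $SU(4)_n$ an anomaly $2T(\mathbf 6)\cdot\frac32=3$. Likewise, every superpotential term conserves $B$ and $L$ except the mass of $C$ in (\ref{end}), which carries three units of each. No field with an expectation value breaks the remaining symmetry, so the exact selection rule is
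\begin{equation}
\Delta B=\Delta L\in3\,\mathbb Z ,
\end{equation}
as for instantons in the standard model. The tree combines the anomalies of the three generations before passing them to the chain. Proton decay, neutron oscillations and the renormalizable $R$-parity violating operators are forbidden at any compositeness scale.

\section{Conclusions}
\label{sec:conclusions}

A weakly coupled $W$ does not need an elementary component or a high compositeness scale. A chain of small magnetic groups gives $g^2\propto1/n$, and a tree of s-confining groups builds the MSSM matter from one pair of magnetic quarks. The electric theory is renormalizable, keeps QCD asymptotically free and has a stable proton. This removes both obstacles that led CST to partial compositeness. If $X'$ is omitted, $[v_2v_2]$ stays light and couples to $H_uH_d$ with strength $y_2\sin\theta_u\sin\theta_d$. The composite singlet of fat Higgs models \cite{fat,CST} is therefore available here too.

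The price is a long product of gauge groups and many mass parameters. The gluons and the hypercharge boson remain elementary, and we have not addressed unification. We have exhibited one supersymmetric vacuum without classifying the others. Supersymmetry breaking must be added, through soft terms that respect the selection rule above. The heavy doublets of the chain have electric charge $\pm\frac12$, and the lightest is stable, so reheating must occur well below their mass. Extending the chain and tree to color and hypercharge would be a natural next step.

\end{document}
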